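\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent{\it Proof.}\hspace{2ex}}
\newcommand{\epf}{\hspace*{\fill}\rule{1ex}{1.4ex}\vspace{1em}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}

\title{\bf Products and iterates of twist vertex operators\\ for unitary twisted modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that products and iterates of any number of twisted vertex operators,
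twist vertex operators and their adjoints converge absolutely, for unitary
twisted modules for a simple unitary vertex operator algebra. The products extend
analytically along every path in the configuration space. The automorphisms may
have infinite order and need not commute. No cofiniteness, rationality or finite
generation is assumed. These results follow from operator norm estimates for twist
vertex operators, whose exponents are optimal. An example shows that the unitarity
of the modules cannot be omitted.
\end{abstract}

\section{Introduction}

Twisted modules go back to the construction of the moonshine module \cite{FLM}.
Huang defined them for arbitrary automorphisms in \cite{H2}. In \cite{H4} he
attached to a $g$-twisted $V$-module $W$ the twist vertex operators
$$\Y_W(w,z)v=e^{zL(-1)}Y_W(v,-z)w,$$
which lead from $V$ to $W$. By Theorem 4.9 of \cite{H4}, a product of twisted
vertex operators, \emph{one} twist vertex operator and vertex operators for $V$
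converges absolutely and extends to a multivalued analytic function. That theorem
needs no finiteness condition on $W$, because the function is elementary.

To insert more twist fields, one returns from $W$ to $V$ by the adjoint of a twist
vertex operator, passes to a second twisted module, and so on. The resulting
series are no longer elementary. Their convergence is a case of the convergence
problem for the twisted intertwining operators of \cite{H3} and \cite{DH}. The
results on this problem that we know of rest on cofiniteness. The untwisted case
was treated in \cite{H5} by differential equations. Tan extended this method to
finite abelian groups under $C_1$- or $C_2$-cofiniteness assumptions
\cite{T1,T2}. See \cite{R} and \cite{X} for finite groups acting on
$C_2$-cofinite or strongly rational algebras. For energy bounds of intertwining
operators in the rational unitary case, see \cite{G}.

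In this paper we remove the restriction to one twist vertex operator for all
unitary twisted modules for all simple unitary vertex operator algebras. We prove
that every product and every iterate of twisted vertex operators, twist vertex
operators and their adjoints converges absolutely in its natural region (Theorem
\ref{conv}). The products extend analytically to the universal cover of the
configuration space (Theorem \ref{ext}). Each module may be twisted by a different
automorphism, of finite or infinite order, and its weight spaces may be
infinite-dimensional. Among the estimates behind these results is
$$\|e^{-yL(0)}\Y_W(w,1)e^{-yL(0)}\|\le K^{h+1}y^{-h}\|w\|,\qquad 0<y\le 1,$$
for $w$ of weight $h$, where $K$ depends only on $V$. The power of $y$ is optimal.

Unlike \cite{H4}, we assume unitarity and a conformal element, and we do not treat
superalgebras. Some such assumption is necessary. For nonunitary twisted modules,
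the product of a twist vertex operator and its adjoint can diverge even for a
Heisenberg algebra (Proposition \ref{counter}). Intertwining operators in which
none of the three modules is $V$ are not considered.

The closest earlier estimates concern the vacuum module. The conjecture of
\cite{CKLW} that every simple unitary vertex operator algebra is strongly local,
and in particular polynomially energy bounded, was recently proved in \cite{SL}.
Energy bounds of order $d$ for fields of weight $d$ appear in \cite{RC}, and bounded
insertions for conformal nets were constructed in \cite{HT2}. We claim no novelty
for the case $W=V$ of our estimates or for Corollary \ref{trace}. We need
estimates that are uniform over twisted modules, and we prove them without using
these papers.

Our main tool is the quantum energy inequality \cite{FH}. It shows that the norm of
$Y_W(v,z)u$ is controlled by the terms of low weight in the operator product
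expansion of $v$ with its adjoint, which gives a self-improving inequality. That
positivity and Virasoro symmetry force terms of low weight to be present is an
idea from the conformal bootstrap; compare \cite{He} and \cite{MSZ}.
Self-improving inequalities derived from crossing equations are used in \cite{A}.

Section 2 collects facts on unitary vertex operator algebras and the Virasoro
algebra. Section 3 contains the estimates for twisted vertex operators. In Section
4 we estimate twist vertex operators, prove the convergence, extension and
commutativity results, and give the counterexample.

\section{Unitary vertex operator algebras and the Virasoro algebra}

We begin with conventions. Inner products are antilinear in the first argument,
$\D$ is the open unit disc, and we write $L_n$ for $L(n)$. A nonzero complex
variable always comes with a value of its logarithm. We take $\log 1=0$,
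$-z=e^{\pi i}z$ and $\log(1/\bar z)=-\overline{\log z}$.

\begin{defn}
{\rm A vertex operator algebra $V$ is {\it unitary} \cite{DL,CKLW} if it has an
inner product with $\|\one\|=1$ and an antiunitary involutive automorphism
$\theta$ such that, for $W=V$,
\begin{equation}\label{unit}
(Y_W(v,z)u',u)=\bigl(u',Y_W(e^{\bar zL_1}(-\bar z^{-2})^{L_0}\theta v,1/\bar z)u\bigr)
\qquad (v\in V,\ u,u'\in W).
\end{equation}}
\end{defn}

From now on $V$ is simple and unitary, of central charge $c$. Then
$V=\coprod_{n\in\N}V_{(n)}$ and $V_{(0)}=\C\one$, and
$\langle v',v\rangle=(\theta v',v)$ is a symmetric invariant bilinear form. We
write $V_{\le d}=\coprod_{n\le d}V_{(n)}$.

\begin{lemma}\label{three}
For $b,v,v'\in V$,
$$\langle b,Y_V(e^{L_1}v',1)e^{-L_1}(-1)^{L_0}v\rangle
=\langle v',Y_V(e^{L_1}b,1)v\rangle .$$
\end{lemma}
\pf
We use invariance, the identity $e^{L_1}(-1)^{L_0}e^{L_1}=(-1)^{L_0}$ and
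skew-symmetry. The left-hand side equals
\begin{align*}
\langle(-1)^{L_0}e^{-L_{-1}}Y_V((-1)^{L_0}v',1)b,v\rangle
&=\langle e^{L_{-1}}Y_V(v',-1)(-1)^{L_0}b,v\rangle\\
&=\langle Y_V((-1)^{L_0}b,1)v',v\rangle .
\end{align*}
One more application of invariance gives the right-hand side.
\epf

Let $W$ be a unitary Virasoro module of central charge $c$ which is a direct sum
of $L_0$-eigenspaces with nonnegative eigenvalues. Let $\pi_\lambda$ be the
projection onto weight $\lambda$. Operator norms refer to the Hilbert space
completion. A finite-dimensional subspace of $W$ is called {\it stable} if it is
invariant under $L_n$ for all $n\ge0$. Every vector with weights at most $E$ lies
in a stable subspace with weights at most $E$.

We use three standard estimates. The first is the linear energy bound \cite{GW}
\begin{equation}\label{lin}
\|L_nu\|\le C(1+|n|)^{3/2}\|(1+L_0)u\|,
\end{equation}
where $C$ depends only on $c$. Second, in weight $h$ the eigenvalues of
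$L_{-1}L_1$ have the form $k(2h-k-1)\le h^2$. Hence
\begin{equation}\label{L1}
\sum_{j\ge0}\frac{\|L_1^ju\|}{j!}\le2^{h+1}\|u\|\qquad\text{for $u$ of weight $h$}.
\end{equation}
For a smooth function $\rho(x)=\sum\rho_ne^{inx}$, put $T(\rho)=\sum\rho_nL_n$. The
third estimate is the quantum energy inequality \cite{FH}: if $\rho\ge0$, then
\begin{equation}\label{qei}
(\xi,T(\rho)\xi)\ge-\frac{c}{48\pi}\int_0^{2\pi}\frac{\rho'(x)^2}{\rho(x)}\,dx\;\|\xi\|^2
\end{equation}
for every $\xi$ in the domain of all powers of $L_0$. The integrand is read as $0$
where $\rho=0$.

Let $f$ be holomorphic near $0$ with $f(0)=0$ and $f'(0)\ne0$. We denote by $R(f)$
the operator of the change of variable $f$, obtained by integrating
$x^{n+1}\frac{d}{dx}\mapsto L_n$ for $n\ge0$. It preserves stable subspaces, and
$$R(f_1\circ f_2)=R(f_1)R(f_2),\qquad R(\lambda x)=\lambda^{L_0},\qquad
R\Bigl(\frac{x}{1-sx}\Bigr)=e^{sL_1}.$$
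Another choice of $\log f'(0)$ multiplies $R(f)$ by a power of $e^{2\pi iL_0}$,
which is unitary and commutes with all $L_n$. We write
$f^{[z]}(x)=f(z+x)-f(z)$. We call $f$ {\it univalent} if it is holomorphic and
injective in a neighborhood of $\cD$. The next lemma is a special case of the
results of \cite{N} and \cite{HT1}.

\begin{lemma}\label{Rbdd}
If $f$ is univalent, $f(0)=0$ and $f(\cD)\subset\D$, then $R(f)$ is bounded.
\end{lemma}
\pf
Foliate $\cD\setminus f(\D)$ by smooth Jordan curves. Let $f_t$, $0\le t\le1$, be
the normalized Riemann maps onto their interiors, so that $f_0$ is the identity
and $f_1=f$ up to a rotation. These maps depend smoothly on $t$ up to the boundary.
They satisfy the Loewner equation $\partial_tf_t=-xp_tf_t'$, where $p_t$ is
holomorphic in $\D$, smooth on $\cD$, and has positive real part. Thus
$\partial_tR(f_t)=-R(f_t)T(p_t(e^{ix}))$ on each stable subspace. By (\ref{qei})
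and Gronwall's inequality, $\|R(f_1)\|$ has a bound independent of the subspace.
\epf

Suppose that $\varphi$ is an intertwining operator for the Virasoro algebra, so that
\begin{equation}\label{comm}
[L_n,\varphi(w,z)]=\sum_{j\ge0}\binom{n+1}{j}z^{n+1-j}\varphi(L_{j-1}w,z),\qquad
\varphi(w,z)=z^{L_0}\varphi(z^{-L_0}w,1)z^{-L_0}.
\end{equation}
Then the change of variable formula \cite{H1}
\begin{equation}\label{cov}
R(f)\varphi(w,z)u=\varphi(R(f^{[z]})w,f(z))R(f)u
\end{equation}
holds as an identity of formal series in $z$. Suppose that $f$ is as in Lemma
\ref{Rbdd} and that all $\varphi(w,z)u$ have finite norm for $0<|z|<1$. Then
(\ref{cov}) holds in the Hilbert space for these $z$, because the matrix
coefficients of both sides are analytic and have the same expansion at $0$.

We also need a classical device, which is used in a similar way in \cite{RC}.

\begin{lemma}\label{remove}
Let $H$ be a holomorphic function near $\{|y|\le a\}$ with values in a Banach
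space, and let $n\in\N$. If $\|H(y)\|\le A(a/|\re y|)^n$ for $|y|=a$, then
$\|H(y)\|\le3^nA$ for $|y|\le a/2$.
\end{lemma}
\pf
The function $1+y^2/a^2$ has modulus $2|\re y|/a$ for $|y|=a$, and modulus at least
$3/4$ for $|y|\le a/2$. Apply the maximum principle to $(1+y^2/a^2)^nH(y)$.
\epf

\section{Unitary twisted modules and twisted vertex operators}

\begin{defn}
{\rm Let $g$ be an automorphism of $V$ preserving the inner product. A {\it unitary
$g$-twisted module} is a lower-bounded generalized $g$-twisted $V$-module $W$
\cite[Definition 3.1]{H4} with an inner product satisfying (\ref{unit}), whose
weight spaces are eigenspaces of $L_0$. An action of $g$ on $W$ is not required. A
{\it unitary twisted module} is such a module for some $g$.}
\end{defn}

The weights of $W$ are nonnegative, so Section 2 applies to $W$. Changing the
branch of $Y_W(v,z)$ amounts to replacing $v$ by some $g^jv$. The duality property
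says that
$$(u',Y_W(v_1,z_1)Y_W(v_2,z_2)u),\qquad (u',Y_W(v_2,z_2)Y_W(v_1,z_1)u),$$
$$(u',Y_W(Y_V(v_1,z_1-z_2)v_2,z_2)u)$$
converge absolutely for $|z_1|>|z_2|$, $|z_2|>|z_1|$ and $|z_2|>|z_1-z_2|$,
respectively. Their common sum is a finite linear combination of functions
$z_1^\alpha z_2^\beta(z_1-z_2)^{-n}$, $n\in\N$. Together with (\ref{unit}), this
shows that $Y_W(v,z)u$ has finite norm for $0<|z|<1$.

Put $B_v=Y_W(v,1)$. Let $U\ne0$ be a stable subspace of $W$ with weights at most
$E$, where $E>0$. For $d\in\N$ and $y>0$, let
$$m_d(y)=\max\bigl\{\|e^{-yL_0}B_{y^{L_0}v}\,u\|\;:\;v\in V_{\le d},\ u\in U,\
\|v\|=\|u\|=1\bigr\}.$$
This is a positive, locally Lipschitz function of $y$. The point of the following
lemma is that the power of $y/y_0$ does not depend on $d$.

\begin{lemma}\label{double}
There is $J\ge1$, depending only on $c$, such that for $0<y_0\le y\le a\le\frac12$,
$$m_d(y)\le e^{J(d+1)}(y/y_0)^{J(1+aE)}\,m_d(y_0).$$
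\end{lemma}
\pf
In this proof $C$ denotes constants depending only on $c$. Put $\beta=1-a$ and
$$p(z)=\frac{a(1-z)}{1-\beta z}=\sum_{n\ge0}p_nz^n,\qquad
S_y=\sum_{n\ge0}p_ne^{-ny}L_n,\qquad q(y)=p(e^{-y}).$$
Thus $p_0=a$ and $p_n=-a^2\beta^{n-1}$ for $n\ge1$. For $0<y\le a$, the number
$s=1-e^{-y}$ lies in $[3y/4,y]$ and $q=as/(a+\beta s)$. Hence
\begin{equation}\label{qbd}
y/3\le q\le y,\qquad |q'-q/y|\le Cy/a .
\end{equation}

We apply (\ref{qei}) twice. With $\sigma=\sin(x/2)$, we have
$$\rho(x):=\re p(e^{ix})=\frac{2(1+\beta)a\sigma^2}{a^2+4\beta\sigma^2},\qquad
\Bigl(\frac{d\sqrt\rho}{d\sigma}\Bigr)^2\le\frac{4a^5}{(a^2+2\sigma^2)^3}.$$
So $\int\rho'^2/\rho$ is bounded by an absolute constant, and
\begin{equation}\label{lower}
\re(\xi,S_0\xi)\ge-C\|\xi\|^2 .
\end{equation}
Next let $\gamma=\beta e^{-y}$ and $P(x)=\sum_{n\in\Z}\gamma^{|n|}e^{inx}$. This
Poisson kernel satisfies $\int P=2\pi$ and $|P'|/P\le(1-\gamma)^{-1}\le1/a$, so
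$T(P)\ge-Ca^{-2}$. For a unit vector $u\in U$ we obtain
\begin{equation}\label{upper}
\re(u,S_yu)=a(u,L_0u)-\frac{a^2}{2\beta}\bigl(u,(T(P)-L_0)u\bigr)\le C(1+aE).
\end{equation}

Let $y\le a$ be a point at which $m=m_d$ is differentiable. Choose unit vectors
$v,u$ attaining $m(y)$. Write $\Phi(v',u')=e^{-yL_0}B_{y^{L_0}v'}u'$ and
$\xi=\Phi(v,u)$. By maximality,
$$(\xi,\Phi(v',u))=m^2(v,v'),\qquad(\xi,\Phi(v,u'))=m^2(u,u')
\qquad(v'\in V_{\le d},\ u'\in U).$$
With $v,u$ fixed, $\|\Phi(v,u)\|$ touches $m$ from below at $y$. Therefore
$$mm'=-(\xi,L_0\xi)+y^{-1}m^2(v,L_0v).$$
By (\ref{comm}), $[L_n,B_v]=[L_0,B_v]+nB_{L_0v}+\sum_{j\ge1}\binom{n+1}{j+1}B_{L_jv}$
for $n\ge0$. Since $L_ne^{-yL_0}=e^{-ny}e^{-yL_0}L_n$, it follows that
$$S_0\xi=qL_0\xi+\Phi\bigl(v,(S_y-qL_0)u\bigr)+\Phi\bigl((Q-q'L_0)v,u\bigr),$$
where $Q=\sum_{j\ge1}c_jy^jL_j$ and $c_j=\sum_np_ne^{-ny}\binom{n+1}{j+1}$. Since
$1-\gamma\ge a+3y/8$, we have
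$$|c_j|y^j=\frac{a^2\gamma^jy^j}{\beta(1-\gamma)^{j+2}}\le\frac{2y}{a}
\Bigl(\frac{8}{11}\Bigr)^{j-1}.$$
So (\ref{lin}) gives $\|Qv\|\le C(d+1)y/a$. Combining the identities above,
$$\re(\xi,S_0\xi)=-qmm'+m^2\re\bigl(u,(S_y-qL_0)u\bigr)
+m^2\re\bigl(v,(Q+(q/y-q')L_0)v\bigr).$$
Now (\ref{qbd}), (\ref{lower}), (\ref{upper}) and $L_0\ge0$ give
$$\frac{m'}{m}\le\frac{C(1+aE)}{y}+\frac{C(d+1)}{a}.$$
Integrating from $y_0$ to $y$ proves the lemma.
\epf

\begin{thm}\label{energy}
There is $K\ge1$, depending only on $V$, such that for every unitary twisted module
$W$, all $v\in V_{(n)}$ and $0<y\le1$,
$$\|e^{-yL_0}Y_W(v,1)e^{-yL_0}\|\le K^{n+1}y^{-n}\|v\|.$$
\end{thm}
\pf
Keep $U$ and $E$ as above and put $\mu(d)=\sup_{0<y\le1/2}e^{-yE}m_d(y)$. This is
nondecreasing in $d$. Let $\bar\mu(d)$ be the supremum of $\mu(d)$ over all $W$,
$U$ and $E$. We shall show that $\bar\mu(d)$ grows at most exponentially. Let
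$\Pi_U$ be the orthogonal projection onto $U$. For $b\in V_{\le N}$ and
$0<y\le\frac12$, we have
\begin{equation}\label{compress}
\|\Pi_UB_{y^{L_0}b}|_U\|\le e^{2yE}\mu(N)\|b\|.
\end{equation}

Fix $d\ge d_0:=\lceil32J+1\rceil$, and put
$$N=\lfloor d/4\rfloor,\qquad a=\min\Bigl(\frac12,\frac{d+1}{32JE}\Bigr),\qquad
A=\sup_{0<y\le a}m_d(y).$$
The constants $C$ below depend only on $c$. In particular $e^{aE}\le C^d$. For
$y>a$ we have $m_d(y)\le(y/a)^dm_d(a)$. If $a<\frac12$, then also
$e^{-yE}(y/a)^d\le(32J)^d$. Hence $\mu(d)\le C^dA$.

Let $v\in V_{(n)}$ be a unit vector with $n\le d$. By (\ref{unit}),
$B_v^*=B_{v^*}$, where $v^*=\sum_jv_j$ and $v_j=(-1)^nL_1^j\theta v/j!$. Define
$H(y)\in\operatorname{End}U$ by letting $(u',H(y)u)$ be the analytic extension of
$$y^{2n}e^{-2ny}\bigl(u',Y_W(v^*,1)Y_W(v,e^{-2y})u\bigr).$$
By duality, we have on $U$
\begin{equation}\label{two}
H(y)=\begin{cases}y^{2n}\,\Pi_UB_v^*e^{-2yL_0}B_ve^{2yL_0},&\re y>0,\\
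y^{2n}\,\Pi_Ue^{-2yL_0}B_{v^*}^*e^{2yL_0}B_{v^*},&\re y<0,\end{cases}
\end{equation}
and, for $y$ near $0$,
\begin{equation}\label{ope}
H(y)=\sum_{j=0}^n\sum_{l\ge0}y^{2n}e^{-2ny}(e^{-2y}-1)^{l+j-2n}\,\Pi_UB_{b_{l,j}}|_U,
\qquad b_{l,j}=\pi_lY_V(v,1)v_j .
\end{equation}
Thus $H$ is holomorphic for $|y|<\pi$. For real $y>0$, (\ref{two}) gives
\begin{equation}\label{real}
\|e^{-yL_0}B_{y^{L_0}v}|_U\|^2\le\|H(y)\|.
\end{equation}
Letting $v$ run through a basis, we conclude that $A<\infty$.

Let $|y|=a$ and $x=|\re y|$. By (\ref{L1}), $x^nv^*=x^{L_0}v'$ for a vector
$v'\in V_{\le d}$ with $\|v'\|\le2^{d+1}$. So (\ref{two}) gives
$\|H(y)\|\le C^d(a/x)^{2d}A^2$. By Lemma \ref{remove}, $\|H(y)\|\le C^dA^2$ for
$|y|\le a/2$.

Let $\tau(d)$ be the maximum of $\|\pi_lY_V(v',1)v''\|$ over $l\le N$ and
homogeneous unit vectors $v',v''\in V_{\le d}$. It is finite and depends only on
$V$ and $d$. Let $H_0$ be the sum of the terms of (\ref{ope}) with $l\le N$. By
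(\ref{compress}) and (\ref{L1}), $\|H_0(y)\|\le C^d\mu(N)\tau(d)$ for $|y|\le a$.
The function $H-H_0$ vanishes to order at least $N+1\ge d/4$ at $0$. The Schwarz
lemma and (\ref{real}) now give, for $0<\delta\le\frac12$,
$$m_d(y)^2\le C^d\bigl(\mu(N)\tau(d)+\delta^{d/4}A^2\bigr),\qquad0<y\le\delta a .$$
Here we passed to inhomogeneous $v$ by the triangle inequality.

Our choices ensure that $2J(1+aE)\le d/8$. So Lemma \ref{double}, with
$y_0=\delta a$, gives
$$A^2\le C^d\delta^{-d/8}\mu(N)\tau(d)+(C\delta^{1/8})^dA^2 .$$
Choose $\delta$ so that $C\delta^{1/8}\le\frac12$, and absorb the last term. We get
$\mu(d)^2\le C^d\mu(N)\tau(d)$. Since $\mu(N)\le\mu(d)<\infty$, this implies
\begin{equation}\label{first}
\bar\mu(d)\le C^d\tau(d)<\infty\qquad(d\ge d_0).
\end{equation}

It remains to bound $\tau(d)$. For $b\in V_{(l)}$, Lemma \ref{three} gives
$$\langle b,Y_V(v',1)v''\rangle=\langle e^{-L_1}v',Y_V(e^{L_1}b,1)(-1)^{L_0}e^{L_1}v''\rangle .$$
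Apply (\ref{compress}) with $W=V$, $U=V_{\le d}$, $E=d$ and $y=\frac12$. With
(\ref{L1}), this gives $\tau(d)\le C^d\bar\mu(N)$. So
$\bar\mu(d)\le C^d\bar\mu(\lfloor d/4\rfloor)$ for $d\ge d_0$. Iterating, we obtain
$\bar\mu(d)\le C^{4d/3}\bar\mu(d_0)$ for all $d$.

Thus there is $K_0$, depending only on $V$, such that
$$\|e^{-yL_0}B_vu\|\le K_0^{n+1}y^{-n}e^{yE}\|v\|\|u\|$$
for $v\in V_{(n)}$, $0<y\le\frac12$ and all $u$ with weights at most $E$. Decompose
an arbitrary $u$ according to the intervals $[j/y,(j+1)/y)$ of weights. We get
$$\|e^{-yL_0}B_ve^{-2yL_0}\|\le K_0^{n+1}y^{-n}\|v\|\sum_{j\ge0}e^{1-j}.$$
Replacing $y$ by $y/2$ proves the theorem.
\epf

For $0<r<1$, let $\eta_r(x)=(x-r)/(1-rx)$ and
$$\Delta_r=R(\eta_r^{[0]})=(1-r^2)^{L_0}e^{rL_1},\qquad
\Gamma_r=R(\eta_r^{[r]})=e^{rL_1}(1-r^2)^{-L_0}.$$

\begin{prop}\label{edge}
Let $\varepsilon=1/(64K^2)$, $0<y_1,y_2\le1$ and $e^{-\varepsilon y_1y_2}\le r<1$.
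Then for $v\in V$ and $u\in W$,
$$\|Y_W(\Delta_re^{-y_1L_0}v,-r)e^{-y_2L_0}u\|\le2K\|v\|\|u\|.$$
\end{prop}
\pf
Put $\tilde v=e^{-y_1L_0}v$, $\tilde u=e^{-y_2L_0}u$ and $\lambda=1-r^{-2}$. Then
$|\lambda|\le4\varepsilon y_1y_2<1$. From $t^{-L_0}L_1t^{L_0}=tL_1$ we get
$$e^{-rL_1}(-r^{-2})^{L_0}\Delta_r=\lambda^{L_0}e^{L_1/r}$$
and
$$Y_V(\lambda^{L_0}e^{L_1/r}\theta\tilde v,r\lambda)\Delta_r\tilde v=(r\lambda)^{L_0}\Theta,
\qquad\Theta=Y_V(e^{L_1}r^{-L_0}\theta\tilde v,1)e^{-L_1}(-r)^{L_0}\tilde v .$$
Since $-1/r+r=r\lambda$, (\ref{unit}) and duality give
\begin{align*}
\|Y_W(\Delta_r\tilde v,-r)\tilde u\|^2
&=\bigl(\tilde u,Y_W(\lambda^{L_0}e^{L_1/r}\theta\tilde v,-1/r)Y_W(\Delta_r\tilde v,-r)\tilde u\bigr)\\
&=\sum_{l\ge0}(-\lambda)^l\bigl(\tilde u,(-r)^{L_0}B_{\pi_l\Theta}(-r)^{-L_0}\tilde u\bigr).
\end{align*}
By Lemma \ref{three},
$\langle b,\Theta\rangle=(r^{-L_0}\tilde v,Y_V(e^{L_1}b,1)r^{L_0}\tilde v)$. Note that
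$-\log r\le y_i/2$ for $i=1,2$. So Theorem \ref{energy} for the module $V$ and
(\ref{L1}) give
$$\|\pi_l\Theta\|\le(2K)^{l+1}(2/y_1)^l\|v\|^2.$$
By Theorem \ref{energy} for $W$, the series above is at most
$$2K^2\|v\|^2\|u\|^2\sum_{l\ge0}\Bigl(\frac{8K^2|\lambda|}{y_1y_2}\Bigr)^l
\le4K^2\|v\|^2\|u\|^2 ,$$
as required.
\epf

\begin{thm}\label{pants}
Let $f_0,f_1$ be univalent maps such that $f_0(\cD)$ and $f_1(\cD)$ are disjoint
subsets of $\D$, and $f_0(0)=0$. Then there is a constant $C$ such that, for all
$v\in V$ and $u\in W$,
$$\|Y_W(R(f_1^{[0]})v,f_1(0))R(f_0)u\|\le C\|v\|\|u\|.$$
\end{thm}
\pf
Choose $\varrho=e^{-y}$, with $0<y\le1$, so close to $1$ that the maps
$f_i(x/\varrho)$ still satisfy the hypotheses. Join disjoint Jordan neighborhoods
of their images by a thin channel. This gives a Jordan domain $\Omega$ with
analytic boundary and $\overline\Omega\subset\D$. Let $f:\D\to\Omega$ be the
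Riemann map with $f(0)=0$ and $f(-r)=f_1(0)$ for some $r>0$. As the channel narrows,
the hyperbolic distance in $\Omega$ from $0$ to $f_1(0)$ tends to infinity, so
$r\to1$. Fix $\Omega$ such that $r\ge e^{-\varepsilon y^2}$.

By the Schwarz lemma, the univalent maps
$$\tilde f_0=\varrho^{-1}\,(f^{-1}\circ f_0),\qquad
\tilde f_1=\varrho^{-1}\,(\eta_r^{-1}\circ f^{-1}\circ f_1),$$
which fix $0$, send $\cD$ into $\D$. By (\ref{cov}), the vector to be estimated is
$$R(f)\,Y_W\bigl(\Delta_r\varrho^{L_0}R(\tilde f_1)v,-r\bigr)\varrho^{L_0}R(\tilde f_0)u .$$
Other choices of branches only apply unitary operators to $v$ and $u$. The theorem
now follows from Lemma \ref{Rbdd} and Proposition \ref{edge}.
\epf

For automorphisms of infinite order we shall have to count eigenvalues. The
following corollary does this.

\begin{cor}\label{trace}
For $0<q<1$, we have $\sum_nq^n\dim V_{(n)}<\infty$.
\end{cor}
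\pf
By \cite{BDM}, the space $W=V$ is a module for $V\otimes V$ twisted by the
transposition. Here $Y_W(v\otimes\one,z)=Y_V(R(s^{[z]})v,s(z))$ with
$s(z)=z^{1/2}$, and $Y_W(\one\otimes v,z)$ is given by the other branch of $s$.

This module is unitary. Indeed, (\ref{unit}) says that the inner product defines a
module map from the conjugate module to the contragredient module, so it suffices
to check it on generators. For $v$ primary of weight $n$, the operator above is
$(2s(z))^{-n}Y_V(v,s(z))$. For the conformal element there is an additional term
$cz^{-2}/32$. Both satisfy (\ref{unit}).

Let $\kappa(x)=(1+qx)/(1-qx)$. The map $f=\kappa^2$ is univalent and omits $0$. By
Theorem \ref{pants} for $V\otimes V$ and a rescaling, the functional
$$v\otimes v'\mapsto\bigl(\one,Y_W(R(f^{[0]})(v\otimes v'),1)\one\bigr)$$
is bounded on $V\otimes V$. It is the vacuum two-point function of $v$ and $v'$ in
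the local coordinates $\kappa$ and $-\kappa$. The M\"obius map
$t\mapsto(t-1)/(t+1)$ turns these coordinates into $qx$ and $1/(qx)$. So the
functional equals $\langle q^{L_0}v,q^{L_0}v'\rangle$, and its squared norm is
$\sum_nq^{4n}\dim V_{(n)}$.
\epf

\section{Twist vertex operators}

Let $W$ be a unitary $g$-twisted module. Its twist vertex operator map, denoted by
$(Y^g)_{WV}^W$ in \cite{H4}, is
$$\Y_W(w,z)v=e^{zL_{-1}}Y_W(v,-z)w .$$
The complex conjugate space $\overline W$, on which $v$ acts as $\theta v$ does on
$W$, is a unitary $g^{-1}$-twisted module. The {\it adjoint twist vertex operators}
lead from $W$ to $V$. They are defined for $\bar w\in\overline W$ by
\begin{equation}\label{adj}
\bigl(v,\Y_W^\dagger(\bar w,z)u\bigr)
=\bigl(\Y_W(e^{\bar zL_1}e^{\pi iL_0}\bar z^{-2L_0}w,1/\bar z)v,u\bigr).
\end{equation}
This is the contragredient construction of \cite{FHL} and \cite{H3}. We call $Y_W$,
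$\Y_W$ and $\Y_W^\dagger$, for all unitary twisted modules $W$ including $W=V$, the
{\it basic operators}. They all satisfy (\ref{comm}).

\begin{lemma}\label{swap}
For $0<r<1$, $w\in W$ and $v\in V$,
$$\|\Y_W(w,r)v\|=\|Y_W(\Delta_rv,-r)\Gamma_rw\|<\infty .$$
\end{lemma}
\pf
As formal series in $r$, we have the $\mathfrak{sl}_2$ identity
$e^{rL_1}e^{rL_{-1}}=\Gamma_r^*\Gamma_r$. By (\ref{cov}) for $f=\eta_r^{[r]}$, we
also have $\Gamma_rY_W(v,-r)=Y_W(\Delta_rv,-r)\Gamma_r$. So the inner products of
two vectors of the form on the left, and of the corresponding vectors on the
right, agree as formal series in $r$. On the right they converge for $r<1$ by
duality, since $\Delta_rv$ and $\Gamma_rw$ are finite sums with coefficients
analytic in $r$.
\epf

\begin{thm}\label{bounds}
There is a constant $K_1$, depending only on $V$, such that every basic operator
$\varphi$ has the following properties.
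\begin{enumerate}
\item If $w$ has weight $h$ and $0<y\le1$, then
$$\|e^{-yL_0}\varphi(w,1)e^{-yL_0}\|\le K_1^{h+1}y^{-h}\|w\|.$$
\item If $r,s>0$ and $r+s<|z|<R-s$, then there is a constant $C$ such that, for
all $w$ and $u$,
$$\|R^{-L_0}\varphi(w,z)u\|\le C\|s^{-L_0}w\|\,\|r^{-L_0}u\|.$$
\end{enumerate}
\end{thm}
\pf
1. For $Y_W$ this is Theorem \ref{energy}. For $\Y_W$, let $r=e^{-\varepsilon y}$, so
that $1-r^2\ge\varepsilon y$. Apply Lemma \ref{swap}, then Proposition \ref{edge}
with $y_1=y$ and $y_2=1$, and then (\ref{L1}). This gives
$$\|\Y_W(w,r)e^{-yL_0}\|\le2K\|e^{L_0}\Gamma_rw\|\le2Ke^h2^{h+1}(\varepsilon y)^{-h}\|w\|.$$
The operator on the left is
$r^{-h}e^{-\varepsilon yL_0}\Y_W(w,1)e^{-(1-\varepsilon)yL_0}$, so the estimate follows.
The estimate for $\Y_W^\dagger$ follows from this one, (\ref{adj}) and (\ref{L1}).

2. By (\ref{comm}) we may take $R=1$. For $Y_W$, apply Theorem \ref{pants} with
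$f_0(x)=rx$ and $f_1(x)=z+sx$.

For $\Y_W$ we prove the analogue of Theorem \ref{pants} for general $f_0,f_1$.
After a rotation, $t=f_1(0)$ is positive. By Lemma \ref{swap},
$$\|\Y_W(R(f_1^{[0]})w,t)R(f_0)v\|
=\|Y_W(R((\eta_t\circ f_0)^{[0]})v,-t)R(\eta_t\circ f_1)w\|.$$
Theorem \ref{pants} for the pair $\eta_t\circ f_1$, $\eta_t\circ f_0$ bounds this by
$C\|v\|\|w\|$.

Finally, let $f_1(x)=r/(\bar z+sx)$. This maps $\cD$ into $\{r<|x|<1\}$. By
(\ref{adj}) and (\ref{comm}),
$$\bigl(v,\Y_W^\dagger(s^{L_0}\bar w,z)r^{L_0}u\bigr)
=\bigl(\Y_W(R(f_1^{[0]})w,f_1(0))r^{L_0}v,u\bigr).$$
So the estimate for $\Y_W^\dagger$ follows from the one just proved.
\epf

The power $y^{-h}$ is optimal. If $L_1w=0$, then
$\|e^{-yL_0}\Y_W(w,1)\one\|=(2\sinh y)^{-h}\|w\|$.

To treat products and iterates together, we define {\it expressions} recursively.
A vector in a unitary twisted module is an expression of radius $0$. Let $\varphi$
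be a basic operator, and let $X_1,X_2$ be expressions with values in the two modules
on which $\varphi$ acts, of radii $\rho_1,\rho_2$. If $\rho_1+\rho_2<|z|$, then
$\varphi(X_1,z)X_2$ is an expression of radius $|z|+\rho_1$. Inserting a projection
$\pi_\lambda$ after each basic operator, and summing over all these weights,
turns an expression into a multiple series.

For example, a composable product $\varphi_1(w_1,z_1)\cdots\varphi_k(w_k,z_k)u$ is
an expression exactly when $|z_1|>\cdots>|z_k|>0$. An iterate
$\varphi_1(\varphi_2(w_1,z_0)w_2,z)u$ is one exactly when $|z|>|z_0|>0$.

\begin{thm}\label{conv}
The matrix coefficients of the multiple series of every expression converge
absolutely. In particular, let $\varphi_1,\dots,\varphi_k$ be composable basic
operators, associated to arbitrary unitary twisted modules. Then
\begin{equation}\label{prod}
F(z_1,\dots,z_k)=\bigl(u',\varphi_1(w_1,z_1)\cdots\varphi_k(w_k,z_k)u\bigr)
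\end{equation}
converges absolutely for $|z_1|>\cdots>|z_k|>0$. Moreover, let $w_j$ have weight
$h_j$, let $r_j=|z_j|$, and let $r_0>r_1$ and $0<r_{k+1}<r_k$. Then
\begin{equation}\label{opbd}
\|r_0^{-L_0}\varphi_1(w_1,z_1)\cdots\varphi_k(w_k,z_k)r_{k+1}^{L_0}\|
\le\prod_{j=1}^kK_1^{h_j+1}(r_jy_j)^{-h_j}\|w_j\|,
\end{equation}
where $y_j=\min\{1,\frac12\log(r_{j-1}/r_j),\frac12\log(r_j/r_{j+1})\}$.
\end{thm}
\pf
Let $r+s<|z|<R-s$. Choose $r'>r$, $s'>s$ and $R'<R$ satisfying the same
inequalities. Let $w,u$ be homogeneous, of weights $\lambda_1,\lambda_2$. We claim
that
\begin{equation}\label{ell1}
\sum_\lambda R^{-\lambda}\|\pi_\lambda\varphi(w,z)u\|
\le Cs^{-\lambda_1}r^{-\lambda_2}\|w\|\|u\|,
\end{equation}
with $C$ independent of $w$ and $u$.

If $\varphi=\Y_W^\dagger$, the weights $\lambda$ are integers; put $D=1$. Otherwise
the argument from $V$ lies in some $V_{(n)}$; put $D=\dim V_{(n)}$. The automorphism
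has at most $D$ eigenvalues on $V_{(n)}$, so the weights $\lambda$ that occur lie
in at most $D$ cosets of $\Z$. By the Cauchy--Schwarz inequality and Theorem
\ref{bounds}, the left-hand side of (\ref{ell1}) is at most
$$C\sqrt D\,\|R'^{-L_0}\varphi(w,z)u\|\le C'\sqrt D\,s'^{-\lambda_1}r'^{-\lambda_2}\|w\|\|u\|.$$
By Corollary \ref{trace}, $\sqrt D$ is absorbed when $s',r'$ are replaced by $s,r$.
This proves (\ref{ell1}).

Now consider an expression of radius $\rho$ and a number $R>\rho$. We show by
induction that $\sum R^{-\operatorname{wt}\xi}\|\xi\|<\infty$, where $\xi$ runs over
the terms of its multiple series. For $\varphi(X_1,z)X_2$, choose $s>\rho_1$ and
$r>\rho_2$ with $r+s<|z|<R-s$. By (\ref{ell1}), the sum is at most $C$ times the
product of the corresponding sums for $X_1,s$ and for $X_2,r$. This proves the
absolute convergence.

For (\ref{opbd}), write $\varphi_j(w_j,z_j)=z_j^{-h_j}z_j^{L_0}\varphi_j(w_j,1)z_j^{-L_0}$.
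Up to unitary and contractive factors, the operator in (\ref{opbd}) is the product
of the operators $r_j^{-h_j}e^{-y_jL_0}\varphi_j(w_j,1)e^{-y_jL_0}$. Apply Theorem
\ref{bounds} to each of them.
\epf

For example, take the simple Virasoro vertex operator algebra with $c>1$. Theorem
\ref{conv} applies to its Verma modules of positive weight, which are not
$C_1$-cofinite. It also applies to the twisted Fock modules of a Heisenberg algebra
of rank $n$ for any collection of elements of $O(n)$.

Let $M^k=\{(z_1,\dots,z_k)\in(\C^\times)^k:z_i\ne z_j\text{ for }i\ne j\}$.

\begin{thm}\label{ext}
The function (\ref{prod}) extends analytically along every path in $M^k$ starting
in the region $|z_1|>\cdots>|z_k|>0$.
\end{thm}
\pf
Let $\psi_1,\dots,\psi_k$ be univalent maps with $\psi_j(0)=0$ and $\psi_j'(0)>0$.
Call them {\it admissible} for $z\in M^k$ if $z_j=\psi_j(\zeta_j)$ with
$\zeta_j\in\D$ for all $j$, and
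$$\psi_{j+1}(\cD)\subset\psi_j(\{|x|<|\zeta_j|\})\qquad(j<k).$$
This condition is open in $z$ and in the maps. Put
$\tilde w_j=R(\psi_j^{[\zeta_j]})^{-1}w_j$ and
\begin{align*}
G_\psi(z)=\bigl(u',\,&R(\psi_1)\varphi_1(\tilde w_1,\zeta_1)R(\psi_1^{-1}\circ\psi_2)
\varphi_2(\tilde w_2,\zeta_2)\cdots\\
&\cdots R(\psi_{k-1}^{-1}\circ\psi_k)\varphi_k(\tilde w_k,\zeta_k)R(\psi_k)^{-1}u\bigr).
\end{align*}
All branches are determined by the $\log z_j$, since $\log\psi_j'(x)$ and
$\log(\psi_j(x)/x)$ are single-valued in $\D$.

We check that $G_\psi$ is well defined. We have
$R(\psi_j^{-1}\circ\psi_{j+1})=r^{L_0}R(f)$ for some $r<|\zeta_j|$ and some $f$ as in
Lemma \ref{Rbdd}. By Theorem \ref{bounds}, the operator
$\varphi_j(\tilde w_j,\zeta_j)r^{L_0}$ is bounded and depends holomorphically on
$\zeta_j$. Similarly, $R(\psi_1)$ is $\lambda^{L_0}$ times a bounded operator for
large $\lambda$, and $R(\psi_k)^{-1}u$ is a finite sum of homogeneous vectors. So
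$G_\psi$ is holomorphic near $z$. If all $\psi_j$ are linear, then $G_\psi=F$.

Suppose that one $\psi_j$ is replaced by $\psi_j\circ f$, with $f$ as in Lemma
\ref{Rbdd}, and that the new system is admissible. Then $G_\psi$ does not change.
This follows by moving $R(f)$ past $\varphi_j$ with (\ref{cov}). After
multiplication by the next factor on the right, both sides of (\ref{cov}) are
bounded operators, so the identity extends to all vectors.

Consequently, $G_\psi=G_{\psi'}$ near $z$ whenever $\psi'$ is close to $\psi$.
Indeed, take $r<1$ close to $1$. Both systems can be changed into
$(\psi_j(rx))_j$ by such replacements, one index at a time.

Now let $z(t)$, $0\le t\le1$, be a smooth path. Choose a smooth isotopy $\chi_t$ of
$\C$ fixing $0$, with $\chi_0$ the identity and $\chi_t(z_j(0))=z_j(t)$. Let
$\psi_j^t$ be the normalized Riemann map onto
$\chi_t(\{|x|<(1+\delta)|z_j(0)|\})$, composed on the right with
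$x\mapsto(1-\delta')x$. These maps depend continuously on $t$. As $\delta\to0$, the
preimage of $z_j(t)$ under the $j$-th Riemann map tends to the unit circle, while
the preimage of the next domain stays in a compact subset of $\D$. Both statements
are uniform in $t$. So $\psi^t$ is admissible for $z(t)$ if $\delta$ is small and
$\delta'$ is sufficiently small relative to $\delta$. The functions $G_{\psi^t}$
form an analytic continuation of $G_{\psi^0}=F$ along the path.
\epf

The commutativity proved in \cite{H4} remains valid inside these longer products.

\begin{cor}
Suppose that the $j$-th and $(j+1)$-st factors in (\ref{prod}) are
$Y_W(v,z_j)\Y_W(w,z_{j+1})$, where $gv=e^{2\pi i\alpha}v$. There is an integer $N$,
depending only on $v$, $\alpha$ and $w$, such that $(z_j-z_{j+1})^{\alpha+N}F$
extends holomorphically across $|z_j|=|z_{j+1}|$. For $|z_{j+1}|>|z_j|$, the
extension equals, up to a constant phase, $(z_{j+1}-z_j)^{\alpha+N}$ times the
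product in which these two factors are replaced by $\Y_W(w,z_{j+1})Y_V(v,z_j)$.
\end{cor}
\pf
By the generalized weak commutativity \cite[Corollary 4.8]{H4}, the two products of
two operators, multiplied by the stated powers, agree up to a constant phase as
formal series. Each of their matrix coefficients is therefore a finite sum of
monomials in $z_j$ and $z_{j+1}$. Multiply this common operator by $r_0^{-L_0}$ on
the left and $r_1^{L_0}$ on the right, where $r_1<|z_j|,|z_{j+1}|<r_0$. By
(\ref{opbd}), its norm is at most a constant times a negative power of
$\bigl|\log|z_j/z_{j+1}|\bigr|$ near $|z_j|=|z_{j+1}|$, on both sides. Apply Lemma
\ref{remove} to its matrix coefficients in the variable $\log(z_j/z_{j+1})$. The
operator is then locally bounded, hence holomorphic, across $|z_j|=|z_{j+1}|$. The
remaining factors are bounded by (\ref{opbd}).
\epf

The same proof applies to any two neighboring factors of which at least one is a
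twisted or untwisted vertex operator.

Finally, we show that Theorem \ref{conv} fails for general twisted modules. Formula
(\ref{adj}) makes sense without an inner product on $W$, if $u$ is taken in the
conjugate of the contragredient module $W'$. Suppose that $L_1w=0$ and
$w'\in W'$. The matrix coefficient of $\Y_W(w,z)\Y_W^\dagger(\bar w,1/\bar z)$ between
$w'$ and $\bar w'$ is then a nonzero multiple of
\begin{equation}\label{square}
\sum_v|\langle w',\Y_W(w,z)v\rangle|^2,
\end{equation}
where $v$ runs through a homogeneous orthonormal basis of $V$. The two variables
are radially ordered when $|z|>1$.

\begin{prop}\label{counter}
There are a simple unitary vertex operator algebra $V$, an automorphism $g$, a
grading-restricted $g$-twisted module $W$, and lowest weight vectors $w,w'$, such
that (\ref{square}) diverges for $1<|z|\le2$.
\end{prop}
\pf
Let $V$ be the Heisenberg vertex operator algebra generated by $a^\pm$, with
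$[a^+_m,a^-_n]=m\delta_{m+n,0}$, $[a^\pm_m,a^\pm_n]=0$ and $(a^+_m)^*=a^-_{-m}$. Let
$\alpha=\frac12+3i$ and $ga^\pm=e^{\pm2\pi i\alpha}a^\pm$. Let $W$ be the twisted Fock
module on which $a^+_m$ and $a^-_{-m}$ act for $m\in\alpha+\Z$. Let $w$ be its lowest
weight vector and $w'$ the dual vector. Then
$$\langle w',Y_W(a^+,x)Y_W(a^-,1)w\rangle=\sum_{m\in\alpha+\N}mx^{-m-1}
=\frac1{(x-1)^2}+h+O(x-1),$$
where $h=\alpha(1-\alpha)/2=37/8$. The vector
$v_k=(a^+_{-1})^k(a^-_{-1})^k\one/k!$ has norm $1$ and weight $2k$. By Wick's
theorem,
$$\langle w',\Y_W(w,z)v_k\rangle=\langle w',Y_W(v_k,-z)w\rangle=h^kz^{-2k}.$$
So (\ref{square}) is at least $\sum_kh^{2k}|z|^{-4k}$, which diverges for
$|z|^2\le37/8$.
\epf

\end{document}
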